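\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\knf}{K^{\mathrm{inv}}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\tr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{cons}[definition]{Construction}
\newtheorem{remark}[definition]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\begin{document}

\title{A short proof of henselian rigidity for the cyclotomic trace}
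\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clausen, Mathew and Morrow proved that the fiber of the cyclotomic trace $K \to \TC$, taken with finite coefficients, is rigid for henselian pairs. We give a short proof of this theorem. The new step is a form of Suslin's argument on curves that does not need the coefficients to be invertible: over any regular ring, the substitution $t \mapsto p^4t$ kills the reduced mod $p$ $K$-theory of the henselian affine line. This makes the homology of linear groups and the theory of pseudocoherent functors unnecessary. Gabber's rigidity theorem, an input to the original proof, is reproved along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rigidity results}
This note concerns the cyclotomic trace $K(R) \to \TC(R)$ from the connective $K$-theory of a commutative ring to its topological cyclic homology. The trace is useful largely because its fiber is insensitive to certain surjections of rings.

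\begin{definition}
We denote the fiber of $K(R) \to \TC(R)$ by $\knf(R)$.
\end{definition}

\begin{theorem}[Dundas--Goodwillie--McCarthy \cite{DGM}]\label{dgm}
If $I \subset R$ is a nilpotent ideal, then $\knf(R) \simeq \knf(R/I)$.
\end{theorem}

Recall that a ring $R$ and an ideal $I$ form a \emph{henselian pair} if, for every $f \in R[x]$, each root of $f$ in $R/I$ at which $f'$ is a unit comes from a root in $R$. For such a pair and an integer $n$ invertible in $R$, Gabber \cite{Gabber} showed that $K(R)/n \simeq K(R/I)/n$, extending work of Suslin \cite{Sus83, Sus84} and Gillet--Thomason \cite{GT}. The theorem we reprove contains both Gabber's result and the mod $n$ form of Theorem~\ref{dgm}.

\begin{thm}[Clausen--Mathew--Morrow {\cite[Thm.~A]{CMM}}]\label{main}
For every henselian pair $(R,I)$ and every integer $n \geq 1$, reduction modulo $I$ induces an equivalence $\knf(R)/n \simeq \knf(R/I)/n$.
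\end{thm}

\subsection{The method, and earlier work}
One may take $n$ to be a prime $p$. The proof in \cite{CMM} follows Gabber's strategy, and its hardest part is the passage from algebras over a field to algebras over $\Z$. Rigidity over $\mathbb{Q}$ shows that each reduced class on the henselization of $\Z[x_1, \dots, x_k]$ along $(x_1, \dots, x_k)$ is killed by some substitution $x_i \mapsto Nx_i$. One needs a single $N$ that works for all classes and all $k$. To obtain it, Clausen, Mathew and Morrow develop a theory of pseudocoherent functors and show that it applies to $K$ and $\TC/p$. This uses homological stability for general linear groups, the Borel--Serre compactification, the Goodwillie tower of $\Sigma^\infty\Omega^\infty$, and a finiteness theorem for $\TC/p$ on connective cyclotomic spectra. They comment that pseudocoherence seems to be needed over $\Z$ \cite[Rem.~4.38]{CMM}.

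We observe that for $K$-theory one can simply write down such an $N$.

\begin{thm}[Scaling]\label{scaling}
Let $A$ be a regular noetherian ring, and let $A\{t\}$ be the henselization of $A[t]$ along $(t)$. The $A$-algebra endomorphisms $t \mapsto p^4t$ and $t \mapsto 0$ of $A\{t\}$ induce the same map on $K_*(A\{t\}; \Z/p)$.
\end{thm}

The proof uses only transfers, homotopy invariance, finiteness of coherent cohomology, and Hensel's lemma. To deduce Theorem~\ref{main}, we cover a given pair by a tower of free henselian pairs whose transition maps multiply the generators by $p^4$. Both relative $K/p$ and relative $\TC/p$ vanish in the limit of this tower. On the other hand, excision and the case of free $\Fp$-algebras show that the transition maps are surjective on the lowest homotopy group of relative $\knf/p$. That group is therefore zero.

Apart from foundational facts, we take three results as known, all of which are also inputs to \cite{CMM}:
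\begin{enumerate}
\item Theorem~\ref{dgm};
\item excision for the fiber of the trace (Theorem~\ref{exc});
\item the calculations of Geisser--Levine and Geisser--Hesselholt for smooth $\Fp$-algebras (Theorem~\ref{glgh}).
\end{enumerate}
We assume neither Gabber's theorem nor any result of \cite{CMM}.

Several of the ideas are borrowed. Pairing a $K$-theory class on a curve with divisors, and then dividing in the relative Picard group, is Suslin's method \cite{Sus83}, as developed in \cite{GT, Gabber, SV} for invertible coefficients. The principle that congruences modulo high powers of $p$ are invisible to mod $p$ $K$-theory appears in \cite{Sus84, Panin, GHdvr}, where it is proved through the homology of linear groups. Free henselian rings and their scaling maps come from \cite{Gabber}, and the use of the lowest homotopy group from \cite[\S4.2]{CMM}. Three short steps (Lemma~\ref{finitary} and Propositions~\ref{connexc} and~\ref{charp}) are contained in \cite{CMM}; we prove them in full, by arguments adapted from that paper. What is new, as far as we know, is Theorem~\ref{scaling} and the way the tower is used in \S\ref{sec:proof}.

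\subsection*{Conventions}
Rings are commutative and unital, and $p$ is a fixed prime. Limits and colimits of spectra are homotopy limits and colimits, and $\otimes$ is the smash product. A spectrum is \emph{$k$-connective} if its homotopy vanishes below degree $k$. We often use that $p^2$ annihilates $\pi_*(X/p)$ for every spectrum $X$. For a functor $E$ from rings to spectra we put $E(R,I) = \fib(E(R) \to E(R/I))$ and $E_j(R;\Z/p) = \pi_j(E(R)/p)$. Finally, we abbreviate
\[ F(R,I) = \knf(R,I)/p. \]

\section{Two limit properties of $\TC$}

In this section we show that $\TC/p$ preserves filtered colimits of $\Fp$-algebras, and that it vanishes in the limit of certain towers.

\subsection{Reminders}
The spectrum $\THH(R)$ is the geometric realization of the cyclic bar construction $[k] \mapsto (HR)^{\otimes (k+1)}$. It is connective and commutes with filtered colimits. Let $\TC^- = \THH^{hS^1}$, and let $\TP$ be the $p$-completion of $\THH^{tS^1}$. By Nikolaus--Scholze \cite[Cor.~1.5, \S I.4, \S IV.2]{NS}, there are natural maps of ring spectra $\can, \varphi \colon \TC^- \to \TP$ and natural fiber sequences
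\begin{equation}\label{ns}
\Sigma\THH_{hS^1}/p \to \TC^-/p \xrightarrow{\can} \TP/p, \qquad
\TC/p \to \TC^-/p \xrightarrow{\varphi - \can} \TP/p.
\end{equation}
By \cite[\S IV.4]{NS}, there is a class $v \in \pi_{-2}\TC^-(\Fp)$ such that $\varphi(v)$ is divisible by $p$ in $\pi_{-2}\TP(\Fp)$, and such that $\TC^-(R)/v \simeq \THH(R)$ naturally in the $\Fp$-algebra $R$.

We also recall that $\TC(R)/p$ is $(-1)$-connective. Indeed, the spectra $\TR^s(R;p)$ are connective and their restriction maps are surjective on $\pi_0$ \cite{HM}. Their limit $\TR(R;p)$ is thus connective, and $\TC(R)/p$ is the fiber of an endomorphism of $\TR(R;p)/p$. Consequently, for every ring $R$ and ideal $I$,
\begin{equation}\label{bounded}
\pi_d F(R,I) = 0 \quad \text{for } d < -3.
\end{equation}

\subsection{Colimits and towers}
The first lemma is the characteristic $p$ case of \cite[Thm.~G]{CMM}. As there, the point is that $\varphi$ kills $v$ modulo $p$.

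\begin{lemma}\label{finitary}
The functor $\TC/p$ preserves filtered colimits of $\Fp$-algebras.
\end{lemma}

\begin{proof}
Let $R = \varinjlim R_\lambda$ be such a colimit. For a functor $E$, let $\delta E$ be the cofiber of $\varinjlim E(R_\lambda)/p \to E(R)/p$. Since $\delta\THH = 0$, the class $v$ acts bijectively on $\pi_*\delta\TC^-$. Since $\delta(\THH_{hS^1}) = 0$, the map $\can \colon \delta\TC^- \to \delta\TP$ is an equivalence. Any $y \in \pi_*\delta\TC^-$ can be written as $v^2y'$, so that
\[ \varphi(y) = \varphi(v)^2\varphi(y') \in p^2\,\pi_*\delta\TP = 0. \]
Hence $\varphi - \can \colon \delta\TC^- \to \delta\TP$ is bijective on homotopy groups, and $\delta\TC = 0$.
\end{proof}

The second lemma is a continuity argument of a standard kind; compare \cite{HM} and \cite[\S5.2]{CMM}.

\begin{lemma}\label{tower}
Let $\cdots \to R_2 \to R_1$ be a tower of augmented rings $R_r = \Z \oplus I_r$. Assume that each $I_r$ is torsion-free and that $I_{r+1}$ maps into $p^2I_r$. Then $\varprojlim_r \TC(R_r, I_r)/p = 0$.
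\end{lemma}

\begin{proof}
We start with an observation. Suppose that a tower of spectra $\{X_r\}$ has compatible exhaustive filtrations $0 = X_r^{-1} \to X_r^0 \to X_r^1 \to \cdots$, and that for each $k$ the quotients $X_r^k/X_r^{k-1}$ are $k$-connective with limit zero. Then $\varprojlim X_r = 0$, because $\varprojlim_r X_r \simeq \varprojlim_r X_r/X_r^k$ is $k$-connective for every $k$.

Now take $X_r = \THH(R_r,I_r)/p$. The skeletal filtration of the cyclic bar construction, regarded as a semisimplicial object, has quotients $\Sigma^k Y_{r,k}/p$, where
\[ Y_{r,k} = \fib\bigl((H\Z \oplus HI_r)^{\otimes (k+1)} \to (H\Z)^{\otimes (k+1)}\bigr). \]
This is a finite sum of smash products, each having at least one factor $HI_r$. By our assumptions, $I_{r+1} \to I_r$ is $p^2$ times an additive map. Thus $Y_{r+1,k} \to Y_{r,k}$ is $p^2$ times a map of spectra, and it vanishes on mod $p$ homotopy groups. So $\varprojlim_r Y_{r,k}/p = 0$, and the observation gives $\varprojlim X_r = 0$.

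It follows that $\varprojlim X_r^{hS^1} = 0$. The cells of $BS^1$ filter $(X_r)_{hS^1}$ with quotients $\Sigma^{2k}X_r$, so the observation also gives $\varprojlim (X_r)_{hS^1} = 0$. We conclude by \eqref{ns}.
\end{proof}

\section{Henselian pairs and excision}

\subsection{Free henselian pairs}
We need the following standard facts \cite[Tags 09XD, 0EM7]{Stacks}.
\begin{enumerate}
\item[(H1)] If $(R,I)$ is henselian, then $I$ lies in the Jacobson radical, and finite projective $R/I$-modules lift to $R$. If moreover $R$ is an $A$-algebra and $B$ is an \'etale $A$-algebra, then every $A$-algebra map $B \to R/I$ lifts uniquely to $R$.
\item[(H2)] If $(R,I)$ is henselian, then so is $(R,J)$ for every ideal $J \subset \sqrt{I}$, and so is $(R', IR')$ for every finite $R$-algebra $R'$. If $J \subset I$ and both $(R,J)$ and $(R/J, I/J)$ are henselian, then so is $(R,I)$.
\item[(H3)] Every pair $(R,I)$ has a universal map to a henselian pair, its \emph{henselization}. The underlying ring is the filtered colimit of the \'etale $R$-algebras $B$ with $B/IB = R/I$, and it is noetherian if $R$ is. Henselization commutes with filtered colimits and with passage to quotient rings.
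\end{enumerate}

\begin{cons}
For a ring $A$ and a set $S$, let $(A\{S\}, A\{S\}^+)$ be the henselization of $A[x_s : s \in S]$ along the ideal generated by the variables. Then $A\{S\} = A \oplus A\{S\}^+$, and $A\{S\}$ is a filtered colimit of smooth $A$-algebras. If $(R,I)$ is a henselian pair of $A$-algebras, then maps of pairs $(A\{S\}, A\{S\}^+) \to (R,I)$ over $A$ correspond to functions $S \to I$.

When $S$ is finite we list the variables, as in $A\{x_1, \dots, x_k\}$. This ring is regular noetherian if $A$ is. By (H2) and the universal property, it agrees with $A\{x_1, \dots, x_{k-1}\}\{x_k\}$.
\end{cons}

\subsection{Excision}
Let $\mathbb{K}$ denote nonconnective $K$-theory, and put $\mathbb{K}^{\mathrm{inv}} = \fib(\mathbb{K} \to \TC)$.

\begin{theorem}\label{exc}
Let $(R,I) \to (R',I')$ be a map of pairs such that $I \to I'$ is bijective.
\begin{enumerate}
\item (Bass \cite[Thm.~XII.8.3]{Bass}) The map $\pi_j\mathbb{K}(R,I) \to \pi_j\mathbb{K}(R',I')$ is bijective for $j \leq 0$.
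\item (Geisser--Hesselholt \cite{GHexc}; see also Land--Tamme \cite[Thm.~B]{LT}) The map $\mathbb{K}^{\mathrm{inv}}(R,I)/p \to \mathbb{K}^{\mathrm{inv}}(R',I')/p$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{connexc}
If a map of henselian pairs $(R,I) \to (R',I')$ is bijective on ideals, then $F(R,I) \simeq F(R',I')$.
\end{proposition}

\begin{proof}
By (H1), the map $K_0(R) \to K_0(R/I)$ is surjective, so $K(R,I) = \tau_{\geq 0}\mathbb{K}(R,I)$. We obtain a cofiber sequence
\[ \knf(R,I) \to \mathbb{K}^{\mathrm{inv}}(R,I) \to \tau_{<0}\mathbb{K}(R,I), \]
natural in the henselian pair. Now apply the two parts of Theorem~\ref{exc}.
\end{proof}

\begin{corollary}\label{surj}
Suppose that $\pi_{d-1}F$ vanishes on all henselian pairs. If a map of henselian pairs $(R,I) \to (R',I')$ is surjective on ideals, then $\pi_dF(R,I) \to \pi_dF(R',I')$ is surjective.
\end{corollary}

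\begin{proof}
The kernel $J$ of $I \to I'$ is an ideal of $R$. The pairs $(R,J)$ and $(R/J,I/J)$ are henselian by (H2). In the fiber sequence
\[ F(R,J) \to F(R,I) \to F(R/J,I/J), \]
the last term is $F(R',I')$ by Proposition~\ref{connexc}, and $\pi_{d-1}$ of the first term vanishes.
\end{proof}

\section{The scaling property of $K$-theory}

In this section we prove Theorem~\ref{scaling}. Put $m = p^2$. The model for the proof is the fact that $1 + m^2x$ is an $m$th power in $\Z\{x\}$. Indeed, subtracting $1$ from both sides of $(1+mz)^m = 1 + m^2x$ and dividing by $m^2$ gives an equation $z + z^2(\cdots) = x$, to which Hensel's lemma applies. We will do the same computation with divisors on a curve.

Fix a regular noetherian ring $A$ and a class $\alpha \in K_j(A\{t\};\Z/p)$. Since $K$-theory commutes with filtered colimits, $\alpha$ comes from a class $\beta \in K_j(B;\Z/p)$, where $B$ is an \'etale $A[t]$-algebra with $B/tB = A$. Note that $t$ is a nonzerodivisor in $B$, and that $B/t^iB = A[t]/(t^i)$ for all $i$.

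\subsection{Divisors and transfers}
By a \emph{test pair} we mean a henselian pair $(R,J)$ of $A$-algebras with $R$ regular noetherian. For $a \in J$, let $\alpha(a) \in K_j(R;\Z/p)$ be the image of $\alpha$ under the map $A\{t\} \to R$, $t \mapsto a$. Call $w \in R[t]$ \emph{distinguished} if it is monic of positive degree and congruent to a power of $t$ modulo $J$.

\begin{cons}
Let $w$ be distinguished. By (H2), the ring $R[t]/(w)$ is henselian along $(J,t)$, with quotient $R/J$. By (H1), there is therefore exactly one $A[t]$-algebra map $B \to R[t]/(w)$. We define
\[ \tr{w} \in K_j(R;\Z/p) \]
by mapping $\beta$ to the $K$-theory of the finite free $R$-algebra $R[t]/(w)$ and then taking the transfer to $R$.
\end{cons}

These classes satisfy
\begin{equation}\label{rules}
\tr{t-a} = \alpha(a), \qquad \tr{ww'} = \tr{w} + \tr{w'}.
\end{equation}
The first formula is immediate. The second follows from Quillen's additivity theorem \cite{Quillen}, applied to the exact sequence of $B \otimes_A R$-modules
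\[ 0 \to R[t]/(w') \xrightarrow{\,w\,} R[t]/(ww') \to R[t]/(w) \to 0. \]

Further relations come from rational functions on the curve $C = \Spec B$. Embed $C$ as a closed subscheme of an affine space over $A$, and let $\overline{C}$ be its projective closure. Let $D = \overline{C} \setminus C$, with its reduced structure and ideal sheaf $\mathcal{I}$. The subscheme $P = \{t = 0\}$ of $C$ is a section of $\overline{C} \to \Spec A$, so it is closed in $\overline{C}$. It is thus an effective Cartier divisor on $\overline{C}$, disjoint from $D$. We need no flatness or smoothness of $\overline{C}$ or $D$.

\begin{lemma}\label{functions}
There is an integer $M \geq 1$ such that, for every $i > M$, some section $f_i \in H^0(\overline{C}, \mathcal{I}(iP))$ restricts on $C$ to an element of $t^{-i} + t^{-M}B$.
\end{lemma}

\begin{proof}
For $i \geq 1$ we have compatible exact sequences
\[ H^0(\overline{C}, \mathcal{I}(iP)) \to t^{-i}B/B \xrightarrow{\ \partial\ } H^1(\overline{C}, \mathcal{I}). \]
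The last term is a finitely generated $A$-module, since $\overline{C}$ is projective over the noetherian ring $A$. The increasing images $\partial(t^{-i}B/B)$ therefore stabilize, say at $i = M$. For $i > M$ there is then an element $b \in t^{-M}B$ with $\partial(t^{-i} + b) = 0$, and we lift the class of $t^{-i} + b$ to $f_i$.
\end{proof}

Fix such $M$ and $f_i$, and put $L = mM+1$. We define polynomials $h_1, \dots, h_L \in A[t]$ of degree $< L$ by
\[ h_i = t^{L-i} \quad (1 \leq i \leq M), \qquad h_i \equiv t^Lf_i \bmod t^LB \quad (M < i \leq L). \]
For $i > M$, the difference $h_i - t^{L-i}$ is an $A$-linear combination of $h_1, \dots, h_M$. Hence $h_1, \dots, h_L$ is a basis for the polynomials of degree $< L$.

\begin{lemma}\label{recip}
Let $(R,J)$ be a test pair. Let $c = (c_i)_{M < i \leq L}$ be a tuple of elements of $J$, and let $\mathfrak{c}$ be the ideal they generate. There is a unique distinguished polynomial $w_c$ of degree $L$ such that
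\[ (B \otimes_A R)\big/\bigl(t^L + \textstyle\sum_i c_i\, t^Lf_i\bigr) \simeq R[t]/(w_c) \]
as $R[t]$-algebras. Its formation commutes with maps of test pairs, and:
\begin{enumerate}
\item $w_c \equiv t^L + \sum_i c_ih_i$ modulo $\mathfrak{c}^2R[t]$;
\item $\tr{w_c} = \tr{t^L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be a new variable, and put
\[ E = (B \otimes_A R[u])\big/\bigl(t^L + u\textstyle\sum_i c_i\, t^Lf_i\bigr). \]
We claim that $E$ is a finite projective $R[u]$-module. Consider the section $1 + u\sum c_if_i$ of the pullback of $\mathcal{O}(LP)$ to $\overline{C}_{R[u]}$. It has no zeros over $D$, since there the $f_i$ vanish and $1$ is a generator. Its zero scheme therefore lies in $C_{R[u]}$ and equals $\Spec E$. So $\Spec E$ is both proper and affine over $R[u]$, hence finite. The fibers of the smooth map $C_{R[u]} \to \Spec R[u]$ are reduced of pure dimension one. The equation defining $E$ has finitely many zeros on each of them, so it is a nonzerodivisor on each. By the local criterion for flatness, $E$ is flat over $R[u]$, which proves the claim.

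Let $E_0$ and $E_1$ be the specializations of $E$ at $u = 0$ and $u = 1$. We have $E_0 = R[t]/(t^L)$ and $E_1/\mathfrak{c}E_1 = (R/\mathfrak{c})[t]/(t^L)$. As $E_1$ is finite projective and $\mathfrak{c}$ lies in the Jacobson radical, $1, t, \dots, t^{L-1}$ is an $R$-basis of $E_1$. Thus $E_1 = R[t]/(w_c)$ for a unique monic $w_c$ of degree $L$, and $w_c \equiv t^L$ modulo $\mathfrak{c}$. Uniqueness gives the compatibility with maps of test pairs.

Since $t^L \in \mathfrak{c}E_1$, we have $t^Lf_i \equiv h_i$ modulo $\mathfrak{c}E_1$. The defining equation of $E_1$ then shows that $t^L + \sum c_ih_i - w_c$ maps into $\mathfrak{c}^2E_1$. This polynomial has degree $< L$, so its coefficients lie in $\mathfrak{c}^2$. This proves (1).

For (2), map $\beta$ to $K_j(E;\Z/p)$ and take the transfer to $K_j(R[u];\Z/p)$. Transfers along finite projective algebras commute with base change, so the resulting class specializes to $\tr{t^L}$ at $u = 0$ and to $\tr{w_c}$ at $u = 1$. The two specializations agree, because $K(R) \simeq K(R[u])$ for the regular noetherian ring $R$ \cite{Quillen}.
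\end{proof}

\subsection{Division by $m$}

\begin{proof}[Proof of Theorem~\ref{scaling}]
We must show that $\alpha(m^2x) = \alpha(0)$ over the test pair $(A\{x\}, (x))$. It is enough to find, over this pair, a distinguished polynomial $q$ and a tuple $c$ such that
\begin{equation}\label{goal}
(t - m^2x)\,q^m = w_c.
\end{equation}
Indeed, \eqref{rules} and Lemma~\ref{recip}(2) then give
\[ \alpha(m^2x) + m\tr{q} = \tr{t^L} = (mM+1)\,\alpha(0), \]
and $m$ annihilates mod $p$ homotopy groups.

To solve \eqref{goal}, we first work over $R = A\{x, z_1, \dots, z_L\}$, with $J = (x, z_1, \dots, z_L)$. Set
\[ q = t^M + m\sum_{i=1}^M z_it^{M-i}, \qquad c_i = -m^2z_i \quad (M < i \leq L). \]
By the binomial theorem and Lemma~\ref{recip}(1), we have the following congruences modulo $m^2J^2R[t]$:
\[ (t - m^2x)\,q^m \equiv t^L - m^2xh_1 + m^2\sum_{i \leq M} z_ih_i, \qquad w_c \equiv t^L - m^2\sum_{i > M} z_ih_i. \]
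Both polynomials are monic of degree $L$. Expanding their difference in the basis $(h_i)$, we can therefore write
\[ (t - m^2x)\,q^m - w_c = m^2\sum_{i=1}^L \Phi_ih_i, \]
where the elements $\Phi_i \in R$ satisfy
\begin{equation}\label{linear}
\Phi_1 \equiv z_1 - x, \qquad \Phi_i \equiv z_i \quad (2 \leq i \leq L) \qquad \text{modulo } J^2.
\end{equation}

It remains to solve the equations $\Phi_i = 0$ for $z$ in terms of $x$, which is an instance of the implicit function theorem. The $\Phi_i$ come from an \'etale $A[x,z]$-algebra $U$ with $U/(x,z) = A$. The congruences \eqref{linear} hold in $U$, since $U/(x,z)^2 = R/J^2$. Thus $\Delta = \det(\partial\Phi_i/\partial z_k)$ is congruent to $1$ modulo $(x,z)$. The algebra $V = U[1/\Delta]/(\Phi_1, \dots, \Phi_L)$ is \'etale over $A[x]$, and the augmentation of $U$ induces a map $V \to A$. By (H1), this lifts to an $A[x]$-algebra map $V \to A\{x\}$, which sends each $z_i$ to some $\zeta_i \in (x)$.

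Let $\rho \colon (R,J) \to (A\{x\},(x))$ be the map of test pairs given by $x \mapsto x$ and $z_i \mapsto \zeta_i$. By the uniqueness in (H1), its restriction to $U$ is the composite $U \to V \to A\{x\}$. Hence $\rho(\Phi_i) = 0$ for all $i$, and $\rho(q)$ and $\rho(c)$ solve \eqref{goal}.
\end{proof}

\begin{corollary}\label{scalefree}
For any set $S$, the endomorphism $x_s \mapsto p^4x_s$ of $\Z\{S\}$ induces the zero map on the homotopy groups of $K(\Z\{S\}, \Z\{S\}^+)/p$.
\end{corollary}

\begin{proof}
By passing to a filtered colimit, we may assume that $S$ is finite. For $s \in S$, apply Theorem~\ref{scaling} with $A = \Z\{S \setminus \{s\}\}$. It shows that multiplying the single variable $x_s$ by $p^4$ has the same effect on $K_*(\Z\{S\};\Z/p)$ as setting $x_s$ to zero. Composing over all $s$, we see that our endomorphism acts in the same way as $\Z\{S\} \to \Z \to \Z\{S\}$. Since the augmentation is split, the relative groups are the kernel of $K_*(\Z\{S\};\Z/p) \to K_*(\Z;\Z/p)$, and the claim follows.
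\end{proof}

\section{The main rigidity result}

In this section we prove Theorem~\ref{main}, starting with free henselian pairs over $\Fp$.

\subsection{The free case in characteristic $p$}
For an $\Fp$-algebra $R$, let $\nu^j(R)$ and $\widetilde{\nu}^j(R)$ denote the kernel and cokernel of
\[ 1 - C^{-1} \colon \Omega^j_R \to \Omega^j_R/d\Omega^{j-1}_R. \]
Here $C^{-1}$ is the inverse Cartier operator, which is additive and satisfies
\[ C^{-1}(a\,dy_1 \cdots dy_j) = a^p(y_1 \cdots y_j)^{p-1}dy_1 \cdots dy_j. \]
Both functors commute with filtered colimits and are zero for $j < 0$. For smooth $R$ they are the \'etale cohomology groups $H^0$ and $H^1$ of the sheaf $\Omega^j_{\log}$ on $\Spec R$, whose higher cohomology vanishes.

\begin{theorem}\label{glgh}
The following hold for smooth $\Fp$-algebras $R$ and all $j \in \Z$.
\begin{enumerate}
\item (Geisser--Levine \cite[Thm.~8.3]{GL}) There is a natural map $K_j(R;\Z/p) \to \nu^j(R)$ which induces isomorphisms on Zariski stalks.
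\item (Geisser--Hesselholt \cite[Thm.~4.2.6]{GH}) The trace identifies $\TC(R)/p$ with the mod $p$ \'etale $K$-theory of $R$. The descent spectral sequence thus gives a natural exact sequence
\[ 0 \to \widetilde{\nu}^{j+1}(R) \to \TC_j(R;\Z/p) \to \nu^j(R) \to 0, \]
in which the surjection, precomposed with the trace, is the map in (1).
\end{enumerate}
\end{theorem}

\begin{proposition}\label{charp}
For any set $S$, we have $F(\Fp\{S\}, \Fp\{S\}^+) = 0$.
\end{proposition}

\begin{proof}
The ring $R = \Fp\{S\}$ is local, with maximal ideal $\mathfrak{m} = \Fp\{S\}^+$. It is a filtered colimit of smooth $\Fp$-algebras, and hence also of local rings of such algebras. So $K_j(R;\Z/p) \simeq \nu^j(R)$ by Theorem~\ref{glgh}(1), and the exact sequence of Theorem~\ref{glgh}(2) holds for $R$ by Lemma~\ref{finitary}. Therefore $\pi_j(\knf(R)/p) \simeq \widetilde{\nu}^{j+2}(R)$, compatibly with the same formula for $\Fp$. It remains to see that the split surjection $\widetilde{\nu}^j(R) \to \widetilde{\nu}^j(\Fp)$ is injective for all $j \geq 0$.

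Since $R = \Fp \oplus \mathfrak{m}$, its kernel is generated by forms $\omega = a\,dy_1 \cdots dy_j$ for which $e = ay_1 \cdots y_j$ lies in $\mathfrak{m}$. For $b \in R$ we have
\[ (1 - C^{-1})(b\omega) = (b - e^{p-1}b^p)\,\omega. \]
The equation $b - e^{p-1}b^p = 1$ has the simple root $1$ modulo $\mathfrak{m}$, so it has a root in $R$. Thus $\omega$ vanishes in $\widetilde{\nu}^j(R)$.
\end{proof}

\begin{corollary}\label{deep}
Let $(R,I) = (\Z\{S\}, \Z\{S\}^+)$ for a set $S$. Then $F(R, p^4I) \to F(R,I)$ is an equivalence.
\end{corollary}

\begin{proof}
The cofiber is $F(R/p^4I, I/p^4I)$. Since $R = \Z \oplus I$, Proposition~\ref{connexc} and Theorem~\ref{dgm} give
\[ F(R/p^4I, I/p^4I) \simeq F(R/p^4R, I/p^4I) \simeq F(R/pR, I/pI). \]
The last pair is $(\Fp\{S\}, \Fp\{S\}^+)$ by (H3), so Proposition~\ref{charp} applies.
\end{proof}

\subsection{Proof of the main result}\label{sec:proof}

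\begin{proof}[Proof of Theorem~\ref{main}]
The cofiber sequences $X/a \to X/ab \to X/b$ reduce us to the case $n = p$. We show by induction on $d$ that $\pi_dF$ vanishes on all henselian pairs. For $d < -3$ this is \eqref{bounded}. Assume it for $d-1$, and let $(R_0,I_0)$ be a henselian pair.

For $r \geq 0$, define $(R_{r+1}, I_{r+1}) = (\Z\{I_r\}, \Z\{I_r\}^+)$, the free henselian pair on the underlying set of $I_r$. We form a tower
\[ \cdots \to (R_2,I_2) \to (R_1,I_1) \to (R_0,I_0) \]
in which the last map is given by $x_a \mapsto a$ and all the others by $x_a \mapsto p^4a$.

First, every map in the tower is surjective on $\pi_dF$. For the last map this is Corollary~\ref{surj}. For $r \geq 1$, the pair $(R_r, p^4I_r)$ is henselian by (H2), so the transition map factors as
\[ (R_{r+1}, I_{r+1}) \to (R_r, p^4I_r) \to (R_r, I_r). \]
The first arrow is surjective on ideals, hence on $\pi_dF$ by Corollary~\ref{surj}. The second induces an equivalence on $F$ by Corollary~\ref{deep}.

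Second, $\varprojlim_r F(R_r,I_r) = 0$. For $r \geq 1$, the transition map is the endomorphism $x_a \mapsto p^4x_a$ of $R_{r+1}$ followed by the map $x_a \mapsto a$. By Corollary~\ref{scalefree} it is zero on relative mod $p$ $K$-groups, so $\varprojlim K(R_r,I_r)/p = 0$. Also, for $r \geq 1$ the ideal $I_r$ is torsion-free and $I_{r+1}$ maps into $p^4I_r$, so $\varprojlim \TC(R_r,I_r)/p = 0$ by Lemma~\ref{tower}. Taking the fiber of the trace proves the claim.

The Milnor sequence and these two claims give surjections
\[ 0 = \pi_d\varprojlim_r F(R_r,I_r) \twoheadrightarrow \varprojlim_r \pi_dF(R_r,I_r) \twoheadrightarrow \pi_dF(R_0,I_0), \]
which completes the induction.
\end{proof}

\begin{remark}
On $\Z[1/p]$-algebras $\TC/p$ vanishes, and Theorem~\ref{main} becomes Gabber's theorem. For this case alone, neither the tower nor Theorem~\ref{glgh} is needed. The proof of Corollary~\ref{scalefree} applies to $\Z[1/p]\{S\}$, where the scaling map is an automorphism. So $F$ vanishes on free henselian pairs over $\Z[1/p]$, and the induction can be completed with Corollary~\ref{surj}, read within the category of $\Z[1/p]$-algebras.
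\end{remark}

\end{document}
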